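\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dv}{div}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\Xsp}{X^{\mathrm{sp}}}

\title[Equivariant higher Fitting ideals and circular units]
{On the equivariant higher Fitting ideals of Iwasawa modules of ideal class groups over arbitrary real abelian fields}
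\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshita defined ideals by Kolyvagin derivatives of circular units and showed that they agree, up to finite index, with the higher Fitting ideals of the $\chi$-part of the unramified Iwasawa module of a real abelian field. He assumed that $p$ is odd, unramified and prime to the degree, and that $\chi(p)\ne1$. We prove an exact formula for all the higher Fitting ideals over the full equivariant Iwasawa algebra, for every real abelian field and every prime $p$, including $p=2$. In it the derivatives are sorted into types and multiplied by weights computed from ramification data. We also determine Ohshita's unweighted ideals, and give a necessary and sufficient condition for them to be the Fitting ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Iwasawa main conjecture expresses the characteristic ideal of the unramified Iwasawa module of a real abelian field by circular units. Greenberg's conjecture predicts that this module is finite, in which case a formula for its Fitting ideals up to finite index says nothing. The aim of this paper is an exact formula.

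Let $p$ be any prime number, $\Q_\infty$ the $\Z_p$-extension of $\Q$, and $F_\infty$ the cyclotomic $\Z_p$-extension of any real abelian field. We write $\G:=\Gal(F_\infty/\Q)=\Delta\times\Gamma$, where $\Delta=\Gal(F_\infty/\Q_\infty)$ and $\Gamma\simeq\Z_p$ has topological generator $\gamma$. Let $F_m$ be the fixed field of $\Gamma^{p^m}$, and $A_m$ the $p$-part of its narrow class group. We put
\[
\Lambda:=\Z_p[[\G]],\qquad X:=\varprojlim A_m ,
\]
and let $\Xsp$ be the limit of the quotients of the $A_m$ by the classes of the primes above $p$. Write $\Delta=\Delta_0\times\Delta_p$, with $\Delta_p$ the $p$-Sylow subgroup. For a $p$-adic character $\chi$ of $\Delta$ we put $\Lambda_\chi:=\Z_p[\chi][[\Gamma]]$ and $A_\chi:=A\otimes_\Lambda\Lambda_\chi$ for a $\Lambda$-module $A$. We regard $\chi_0:=\chi|_{\Delta_0}$ as a character of $\G$. The decomposition and inertia groups in $\G$ of a prime $\ell$ are $D_\ell$ and $I_\ell$, and $\Fr_\ell\in D_\ell$ is a lift of the arithmetic Frobenius.

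By \emph{Ohshita's setting} we mean that $p$ is odd, $F_0=K(\mu_p)^+$ for a real abelian field $K$ unramified at $p$, and $\chi\ne1$. In this setting Ohshita \cite{Oh}, following Kurihara's work \cite{Ku} on the minus part, defined the higher cyclotomic ideals $\mf C_{i,\chi}\subseteq\Lambda_\chi$. Write $I\sim J$ if two ideals agree at all primes of height one. He proved
\[
\Fitt_{\Lambda_\chi,i}(X_\chi)\sim\mf C_{i,\chi}\qquad\text{if $p\nmid[K:\Q]$ and $\chi(p)\neq1$},
\]
with an explicit error factor for one inclusion \cite[Theorem 1.1]{Oh}. Without these two assumptions he obtained, for $i\ge1$, only one inclusion, with the further factor $(\gamma-1)^{a_\chi}|\Delta_p|^{6+4i}$, where $a_\chi\in\{0,2\}$ \cite[Theorem 7.1]{Oh}.

We return to the general case. Fix a finite set $S$ of at least two prime numbers which contains all primes ramified in $F_\infty$, and put
\begin{align*}
W_\ell&:=\{(x,y)\in\Lambda\oplus\Z_p[[\G/I_\ell]]\mid \bar x=(\Fr_\ell-1)y\},\\
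W&:=\Big\{(x_\ell,y_\ell)_\ell\in\bigoplus_{\ell\in S}W_\ell\ \Big|\ \sum_\ell x_\ell=0\Big\}.
\end{align*}
The module $W$ depends only on $\G$ and its inertia groups and Frobenius elements. A \emph{type of degree $i$} is a homomorphism $g=(g_0,\dots,g_i)\colon\Omega\to\Lambda^{i+1}$ with torsion cokernel, where $\Omega$ is a syzygy of $W$. Linear algebra attaches to it a fractional ideal $\mf w(g)$, its \emph{weight} (Definition \ref{weight}). Circular units attach to it an ideal $\mf C(g)$ (Definition \ref{typed}). Roughly, $\mf C(g)$ is generated by values of homomorphisms on Kolyvagin derivatives with at most $i$ auxiliary primes, where the homomorphism and the reciprocity maps at the auxiliary primes are required to factor through $g$. The $i$-th \emph{weighted cyclotomic ideal} is
\[
\mf D_i:=2^{-i}\sum_g\mf w(g)\,\mf C(g),
\]
where $g$ runs over the types of degree $i$. Our main theorem is the following.

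\begin{thm}\label{main}
For every $p$, every $F_\infty$ and every $i\ge0$, we have
\[
\Fitt_{\Lambda,i}(X)=\mf D_i .
\]
Finitely many types, depending only on $W$ and $i$, suffice in the sum. In particular $\Fitt_{\Lambda_\chi,i}(X_\chi)=\mf D_i\Lambda_\chi$ for every character $\chi$ of $\Delta$.
\end{thm}

For $p=2$ the ordinary class groups are treated in Corollary \ref{wide}.

When $p$ is odd and $\chi_0$ is a non-trivial character of $\Delta_0$, the types and weights can be written down over the direct factor $\Lambda_0:=\Z_p[\chi_0][[\Delta_p\times\Gamma]]$ of $\Lambda$. Put $S_0:=\{\ell\in S\mid\chi_0(D_\ell)=1\}$. For $\ell\in S_0$ let $\tau_\ell$ be a topological generator of the pro-$p$ part of $I_\ell$, and define in $\Lambda_0$
\[
\beta_\ell:=\Fr_\ell-1,\quad \mf a_\ell:=\Big(\beta_\ell,\sum_{\tau\in I_\ell}\tau\Big)\quad(\ell\ne p),\qquad
\beta_p:=\tau_p-1,\quad\mf a_p:=(\beta_p).
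\]
For $\Sigma\subseteq S_0$ with $|\Sigma|\le i+1$, let $g_\Sigma$ be the inclusion of $\bigoplus_{\ell\in\Sigma}\mf a_\ell\oplus\Lambda_0^{i+1-|\Sigma|}$ in $\Lambda_0^{i+1}$.

\begin{cor}\label{explicit}
If $p$ is odd and $\chi_0\ne1$, then
\[
\Big(\prod_{\ell\in S_0}\beta_\ell\Big)\Fitt_{\Lambda_0,i}(X\otimes_\Lambda\Lambda_0)
=\sum_{|\Sigma|\le i+1}\Big(\prod_{\ell\in S_0\setminus\Sigma}\mf a_\ell\Big)\mf C(g_\Sigma).
\]
\end{cor}

One may ask whether the unweighted ideals $\mf C_{i,\chi}$ are already the Fitting ideals. Our second theorem answers this. In Ohshita's setting let $\mf f$ be the conductor of $K$. For $d\mid\mf f$ put $F^d_\infty:=F_\infty\cap\Q(\mu_{dp^\infty})$ and $\Delta^d:=\Gal(F_\infty/F^d_\infty)$. Let $Z^d$ be the module of $\Z_p$-linear combinations, with coefficient sum zero, of the primes of $F^d_\infty$ dividing $pd$. Put
\[
\mca D:=\{d\mid\mf f\ :\ \chi(\Delta^d)=1\},\qquad
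\mf L_\chi:=\sum_{d\in\mca D}|\Delta^d|\Fitt_{\Lambda_\chi,0}(Z^d_\chi).
\]

\begin{thm}\label{second}
In Ohshita's setting the following hold.
\begin{enumerate}
\item $\mf L_\chi\Fitt_{\Lambda_\chi,i}(\Xsp_\chi)\subseteq\mf C_{i,\chi}\subseteq\mf L_\chi$ for all $i$.
\item For all $i$, we have $\mf C_{i,\chi}\sim\Fitt_{\Lambda_\chi,i}(X_\chi)$ if $\chi(p)\ne1$, and $\mf C_{i,\chi}\sim(\gamma-1)\Fitt_{\Lambda_\chi,i}(X_\chi)$ if $\chi(p)=1$.
\item We have $\mf C_{i,\chi}=\Fitt_{\Lambda_\chi,i}(X_\chi)$ for all $i$ if and only if
\begin{itemize}
\item[$(*)$] $\chi_0(D_\ell)\ne1$ for $\ell=p$ and for every $\ell$ whose ramification index in $K$ is divisible by $p$.
\end{itemize}
\item If $p\nmid[K:\Q]$ and $\chi(p)=1$, then $\mf C_{i,\chi}=(\gamma-1)\Fitt_{\Lambda_\chi,i}(\Xsp_\chi)$ for all $i$.
\end{enumerate}
\end{thm}

The hypotheses of \cite[Theorem 1.1]{Oh} imply $(*)$, so that theorem holds with equality. By (1), $\mf L_\chi$ is the largest ideal which multiplies $\Fitt_{\Lambda_\chi,i}(X_\chi)$ into $\mf C_{i,\chi}$ for all $i$. Proposition \ref{exact} gives an exact expression for $\mf C_{i,\chi}$ in all cases.

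\begin{exa}
Let $p=3$ and let $K$ be the cubic field of conductor $7$. It has class number one and $3$ is inert, so $X=0$ and $\chi(3)\ne1$. Here $\mca D=\{7\}$ and $Z^7=\Z_3$. So every $\mf C_{i,\chi}$ is the maximal ideal of $\Lambda_\chi$, while every Fitting ideal is $\Lambda_\chi$.
\end{exa}

\begin{rem}
The closest earlier results are these. Burns, Kurihara and Sano \cite[Theorem 1.5, Corollary 1.7]{BKS} describe relative Fitting ideals of a Selmer module by Rubin--Stark elements of higher rank. They deduce the higher Fitting ideals of the $\chi_0$-part of the class group when $p$ is odd, $\chi_0\ne1$ and $\chi_0(D_\ell)\neq1$ for all ramified $\ell$. Under standard hypotheses Stark systems determine all Fitting ideals of dual Selmer groups \cite{Sak,BSS}. For Kolyvagin systems, \cite{BSS} proves one inclusion over Gorenstein rings and equality over principal ideal rings. Angurel \cite{An} proves equality for primitive Kolyvagin systems over $\Z_p[[T]]$, for $p\ge5$, under hypotheses on the Galois image and the Tamagawa numbers. So the equality under $(*)$ is close to known results. The main new content here concerns the cases where $(*)$ fails, the component $\chi_0=1$, and $p=2$.

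The modules $W_\ell$ and the construction in Proposition \ref{syz} are adapted from Ritter and Weiss \cite{RW}. They were applied to initial Fitting ideals of minus class groups in \cite{Gr2,AK}, and related modules to $p$-ramified Iwasawa modules in \cite{GKK}. The ideals $\mf a_\ell$ are variants of Sinnott's \cite{Si}. Our limits over varying auxiliary primes play the role of the patching in \cite{An}. The main arithmetic inputs are the classical main conjecture, the theorem of Ferrero and Washington, and the refined class number formula of \cite{BKS}. We do not treat the class groups of the finite layers.
\end{rem}

In \S\ref{alg} we develop the algebra of the syzygies of $W$. In \S\ref{prelim} we present $X$ by such a syzygy. In \S\ref{ideals} we define $\mf C(g)$, and in \S\ref{kur} we write Kurihara's elements as determinants. In \S\ref{cheb} we choose the auxiliary primes. Theorem \ref{main} is proved in \S\ref{euler}, and Theorem \ref{second} in \S\ref{ohshita}.

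\subsection*{Notation}
Multiplicative groups are written additively when used as modules. We put $\zeta_n:=e^{2\pi\sqrt{-1}/n}$, and
\[
\omega_m:=\gamma^{p^m}-1,\quad R_m:=\Lambda/\omega_m,\quad \mf b_m:=(p^{m+1},\omega_m),\quad \bar R_m:=\Lambda/\mf b_m .
\]
At level $m$ we write $M:=p^{m+1}$ and $G_m:=\Gal(F_m/\Q)$. The augmentation ideal of $\Lambda$ is $I_\G$, its total ring of fractions is $Q$, and $QA:=Q\otimes_\Lambda A$, $A^*:=\Hom_\Lambda(A,\Lambda)$. The totally positive elements of a real field $L$ form the group $L_+^\times$. Reciprocity maps send uniformizers to arithmetic Frobenius elements. We fix $m_0$ such that $\Gamma^{p^{m_0}}$ is contained in $I_p$ and in $D_\ell$ for all $\ell\in S$.

\section{Higher Fitting ideals}\label{alg}

\subsection{}
If $v\colon U\to\Lambda^h$ has cokernel $A$ and $h\geq i$, then $\Fitt_i(A)$ is generated by the minors of size $h-i$ of matrices with columns in $v(U)$. Let $\mathbf e_1,\dots,\mathbf e_h$ be the standard basis of $\Lambda^h$. For $J\subseteq\{1,\dots,h\}$ let $A/J$ be the quotient of $A$ by the images of the $\mathbf e_l$ with $l\in J$. For $a=(a_1,\dots,a_i)\in(\Lambda^h)^i$ let $A/a$ be the quotient by the images of the $a_j$. Expanding minors, we get
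\begin{equation}\label{F1}
\Fitt_0(A/a)\subseteq\Fitt_i(A)=\sum_{|J|=i}\Fitt_0(A/J).
\end{equation}
For an exact sequence $0\to A\to B\to C\to0$, a block triangular presentation of $B$ gives
\begin{equation}\label{F2}
\Fitt_0(A)\Fitt_0(C)\subseteq\Fitt_0(B)\subseteq\Fitt_0(C),
\end{equation}
and the first inclusion is an equality if $C$ has a square presentation.

The ring $\Lambda$ is reduced and Cohen--Macaulay. So $Q$ is a product of fields, and an element of $Q$ which is integral at each prime $\mf p$ of height one lies in $\Lambda$. If $p\notin\mf p$, then $\Lambda_{\mf p}$ is a discrete valuation ring. If $p\in\mf p$, then $A_{\mf p}=0$ for each $\Lambda$-module $A$ which is finitely generated over $\Z_p$.

\begin{lem}\label{limit}
Let $B_k$ be subsets of $\Lambda$ (or $\Lambda_\chi$) such that the ideals $\mf c_k:=\mf b_k+(B_k)$ decrease. Then $\bigcap_k\mf c_k$ is generated by the limits of convergent sequences $c_\nu\in B_{k_\nu}$ with $k_\nu\to\infty$.
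\end{lem}

\begin{proof}
All ideals are closed, so the ideal $\mf c$ generated by the limits lies in each $\mf c_k$. If $\mf b$ is an open ideal, compactness gives $\mf c_k\subseteq\mf c+\mf b$ for large $k$. Hence $\bigcap\mf c_k\subseteq\bigcap_{\mf b}(\mf c+\mf b)=\mf c$.
\end{proof}

\subsection{}
Let $P'\subseteq\Lambda^S$ be the free module of vectors with sum zero, and let $\partial\colon W\to P'$ send $(x_\ell,y_\ell)_\ell$ to $(x_\ell)_\ell$. The first projection $W_\ell\to\Lambda$ has cokernel $\Z_p[\G/D_\ell]$. Its kernel is the module of Frobenius invariants of $\Z_p[[\G/I_\ell]]$, which is zero for $\ell\ne p$. Since the $D_\ell$ generate $\G$, we obtain
\begin{equation}\label{Z}
\Ker\partial\simeq\Z_p[\G/D_p],\qquad
\Coker\partial\simeq Z:=\Ker\Big(\bigoplus_{\ell\in S}\Z_p[\G/D_\ell]\to\Z_p\Big).
\end{equation}
Both modules are free of finite rank over $\Z_p$.

A \emph{syzygy} of $W$ is a module $\Omega$ together with an exact sequence $0\to\Omega\to P\to W\to0$, where $P$ is free of finite rank. We also write $\partial$ for the composite $P\to P'$. The module $\Omega$ is free at each prime $\mf p$ of height one: it is torsion-free, and $W_{\mf p}\simeq P'_{\mf p}$ if $p\in\mf p$. Let $r$ be its rank. Choose $\mathbf t\in\bigwedge^{|S|-1}QP$ which $\partial$ maps to a basis of $\bigwedge^{|S|-1}P'$. A basis of $P$ then gives an isomorphism
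\[
\det\nolimits_\Omega\colon\textstyle\bigwedge^rQ\Omega\to Q,\qquad u\mapsto\det_P(u\wedge\mathbf t),
\]
which is well defined up to $\Lambda^\times$. The \emph{content} of $z\in\bigwedge^kQ\Omega$ is
\[
\ct_\Omega(z):=\det\nolimits_\Omega\big(z\wedge\textstyle\bigwedge^{r-k}\Omega\big)\subseteq Q .
\]

\begin{lem}\label{key}
For any homomorphism $\theta\colon\Omega_1\to\Omega_2$ between syzygies of $W$ and any $z\in\bigwedge^kQ\Omega_1$, we have $\ct_{\Omega_2}(\theta z)\subseteq\ct_{\Omega_1}(z)$.
\end{lem}

\begin{proof}
Adding a free summand to both $\Omega$ and $P$ does not change contents. By Schanuel's lemma, after such additions there is an isomorphism $P_1\simeq P_2$ over $W$. Extending $\theta$ by zero, we may thus assume $\Omega_1=\Omega_2=\Omega$. The coefficients of $\det(1+T\theta\mid Q\Omega)$ are integral at all primes of height one, so they lie in $\Lambda$. For $u\in\bigwedge^{r-k}\Omega$ we have the identity of power series
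\[
\big((1+T\theta)z\big)\wedge u=\det(1+T\theta)\cdot z\wedge(1+T\theta)^{-1}u ,
\]
where endomorphisms act through their exterior powers. Every coefficient on the right lies in $z\wedge\bigwedge^{r-k}\Omega$. The coefficient of $T^k$ on the left is $\theta z\wedge u$.
\end{proof}

\begin{dfn}\label{weight}
Let $g\colon\Omega\to\Lambda^{i+1}$ be a type, and write $\wedge g:=g_0\wedge\dots\wedge g_i$. Choose $z_g\in\bigwedge^{i+1}Q\Omega$ with $(\wedge g)(z_g)=1$. The \emph{weight} of $g$ is
\[
\mf w(g):=\det\nolimits_\Omega\big(z_g\wedge\textstyle\bigwedge^{r-i-1}\Ker g\big).
\]
\end{dfn}

The module $Q\Ker g$ has rank $r-i-1$. So the weight is independent of $z_g$, and for every $z\in\bigwedge^{i+1}Q\Omega$ we have
\begin{equation}\label{wt}
\mf w(g)\cdot(\wedge g)(z)=\det\nolimits_\Omega\big(z\wedge\textstyle\bigwedge^{r-i-1}\Ker g\big)\subseteq\ct_\Omega(z).
\end{equation}
Everything in this subsection also holds over a direct factor of $\Lambda$.

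\section{Preliminaries}\label{prelim}

\subsection{}
Let $\mca K_m$ be the pro-$p$ completion of $\prod_{\ell\in S}(F_m\otimes\Q_\ell)^\times$, and $\mca U_m\subseteq\mca K_m$ the subgroup of units. Let $E_m$ be the group of totally positive units of $F_m$ tensored with $\Z_p$. Let $\mf X_m$ be the Galois group of the maximal abelian pro-$p$ extension of $F_m$ unramified outside $S\cup\{\infty\}$. We drop the index $m$ for projective limits.

Leopoldt's conjecture holds for $F_m$ \cite[Corollary 5.32]{Wa}. So class field theory gives exact sequences $0\to E_m\to\mca U_m\to\mf X_m\to A_m\to0$ and
\begin{equation}\label{cft}
0\to F_{m,+}^\times\otimes\Z_p\to\mca K_m\oplus\mathrm{Div}^S_m\to\mf X_m\to0,
\end{equation}
where $\mathrm{Div}^S_m$ is the free $\Z_p$-module on the primes of $F_m$ outside $S$.

Choose $b_1,\dots,b_h\in\mf X$ whose images generate $X$. They also generate $A_m$ for $m\ge m_0$. Using $\mathbf e_l\mapsto b_l$ we define
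\[
U_m:=\Ker(\mca U_m\oplus R_m^h\to\mf X_m)\ \subseteq\ \widetilde U_m:=\Ker(\mca K_m\oplus R_m^h\to\mf X_m).
\]
With $v$ the second projection, we have an exact sequence
\[
0\to E\to U\xrightarrow{\ v\ }\Lambda^h\to X\to0 .
\]

\begin{prop}\label{syz}
There is an exact sequence $0\to U\to P\to W\to0$ with $P$ free of rank $|S|+h$, and $v$ extends to $P$. For $m\ge m_0$ the kernel of $\partial\colon P/\omega_m\to P'/\omega_m$ is $\widetilde U_m$, compatibly with $v$ and the transition maps.
\end{prop}

\begin{proof}
For a profinite group $\Pi$ mapping to $\G$, let $Y_m(\Pi)$ be the completed tensor product over $\Z_p[[\Pi]]$ of $R_m$ with the augmentation ideal. The kernel of $Y_m(\Pi)\to R_m$ is $H_1(\Pi,R_m)$. We write $Y_{\ell,m}$ when $\Pi=G_{\Q_\ell}$, and $Y_m$ when $\Pi$ is the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. By Shapiro's lemma and class field theory, the kernels are the $\ell$-component of $\mca K_m$ and $\mf X_m$ respectively.

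These $G_m$-modules are cohomologically trivial. Indeed, by the theorem of Shafarevich and Weil, $Y_m$ is the splitting module of the image of the global fundamental class in $H^2(G_m,\mf X_m)$, and $Y_{\ell,m}$ is induced from the analogous local module. Tate's theorem \cite[Theorem 3.1.4]{NSW} applies once we know that the reciprocity maps induce isomorphisms on the $p$-parts of Tate cohomology. Locally their kernels and cokernels are uniquely $p$-divisible. Globally the map is onto, and its kernel has a filtration with three quotients: the product of the local units outside $S$, the group $(\mathbb R_{>0}^{[F_m:\Q]}\times\overline{\mca E})/\mca E$, and a profinite group of order prime to $p$. Here $\mca E$ is the group of totally positive units and $\overline{\mca E}$ its closure in the local units above $S$. The first quotient is cohomologically trivial. The second is uniquely $p$-divisible, because the pro-$p$ part of $\overline{\mca E}$ is $\mca E\otimes\Z_p$. This proves the claim.

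Define $W_{\ell,m}$ and $W_m$ like $W_\ell$ and $W$, with $G_m$ in place of $\G$. Let $c_\ell\colon G_{\Q_\ell}\to\Z_p[G_m/I_\ell]$ be the unramified cocycle with value $1$ at the Frobenius. Then $\sigma-1\mapsto(\sigma-1,c_\ell(\sigma))$ defines a map $Y_{\ell,m}\to W_{\ell,m}$. It is onto, since $W_{\ell,m}$ is generated by $(\Fr_\ell-1,1)$ and the $(\tau-1,0)$ with $\tau\in I_\ell$. Its kernel is the inertia part of $H_1(G_{\Q_\ell},R_m)$, namely the $\ell$-component of $\mca U_m$. We get a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
0\to&\mca U_m\oplus R_m^h&\to&\bigoplus_\ell Y_{\ell,m}\oplus R_m^h&\to&\bigoplus_\ell W_{\ell,m}&\to0\\
&\downarrow&&\downarrow&&\downarrow&\\
0\to&\mf X_m&\to&Y_m&\to&I_\G R_m&\to0 .
\end{array}
\]
For $m\ge m_0$ the outer vertical maps are onto. So the kernels form an exact sequence $0\to U_m\to P_m\to W_m\to0$ with $P_m$ cohomologically trivial.

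The kernel of $P_m\to R_m^S$ is $\widetilde U_m$, which is $\Z_p$-torsion-free by \eqref{cft}. Hence $P_m$ is torsion-free, and therefore projective over $R_m$. Over $\Q_p[G_m]$ the module $Y_{p,m}$ becomes free of rank two, while $Y_m$ and the other $Y_{\ell,m}$ become free of rank one. So $P_m$ is free of rank $|S|+h$. Cohomological triviality of $Y_{m+1}$ gives $P_{m+1}/\omega_m=P_m$. Now take the limit.
\end{proof}

\subsection{}
Let $f$ be a multiple of the conductor of $F_m$ whose set of prime divisors is $S$. Then $\eta_m:=\mathrm N_{\Q(\mu_f)/F_m}(1-\zeta_f)$ is a totally positive unit independent of $f$, and $\eta:=(\eta_m)_m\in E$. By \cite{FW}, applied to $F_\infty(\mu_{2p})$, the module $X$ is finitely generated over $\Z_p$. Fix a non-zero-divisor $\alpha\in\Lambda$ with $\alpha X=0$, and $y_1,\dots,y_h\in U$ with $v(y_l)=\alpha\mathbf e_l$.

\begin{prop}\label{imc}
The element $\lambda_0:=\det_U(\alpha^{-h}\eta\wedge y_1\wedge\dots\wedge y_h)$ is a unit of $\Lambda$.
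\end{prop}

\begin{proof}
It suffices to work at a prime $\mf p$ of height one. Write $[A]:=\Fitt_0(A)\Lambda_{\mf p}$. The module $U_{\mf p}$ has a basis $e,u_1,\dots,u_h$ with $E_{\mf p}=\Lambda_{\mf p}e$. Write $\eta=\lambda e$. Computing $\det_U(\eta\wedge u_1\wedge\dots\wedge u_h)$ in two ways and using \eqref{Z}, we find $\lambda_0[X]=\lambda[\Z_p[\G/D_p]][Z]^{-1}$. So we have to show
\begin{equation}\label{local}
\lambda[\Z_p]=[X]\prod_{\ell\in S\setminus\{p\}}\big[\Z_p[\G/D_\ell]\big].
\end{equation}

Suppose $p\notin\mf p$. Then $\Delta$ acts on $\Lambda_{\mf p}$ by a character $\chi$. Let $\eta_\chi$ be defined like $\eta$, for the fixed field of $\Ker\chi$ and its set of ramified primes. By the distribution relations, $\Lambda_{\mf p}\eta$ is $\eta_\chi$ times the product in \eqref{local}. The limit $C$ of the circular units satisfies $C_{\mf p}=[\Z_p]\eta_\chi$. The main conjecture (\cite{MW}, and \cite[\S3]{Gr1} for all $p$) says that $C_{\mf p}=[X]E_{\mf p}$. This gives \eqref{local}.

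Suppose $p\in\mf p$. Then \eqref{local} says that $\eta$ generates $E_{\mf p}$. Since $E_{\mf p}$ is free of rank one, this holds if and only if the norm of $\eta$ under $\Delta_p$ generates $E_{\mf p}^{\Delta_p}$. So we may assume $\Delta_p=1$. Then $\Lambda_{\mf p}$ is a discrete valuation ring with uniformizer $p$, on which $\Delta$ acts by some $\chi$.

If $\chi=1$, the claim follows from the class number formula, because the layers of $\Q_\infty$ have narrow class number prime to $p$. If $\chi\ne1$, then $(\mca U/\Lambda\eta)_{\mf p}\simeq\Lambda_{\mf p}/(\mca L_\chi)$, where $\mca L_\chi$ is the Iwasawa power series of $L_p(s,\chi)$; see \cite{Gi,Ts}. (For $p=2$, the series $\mca L_\chi/2$ corresponds to taking norms to $F_m(\sqrt{-1})$ instead of $F_m$.) By \cite{FW}, $\mca L_\chi\in2\Lambda_{\mf p}^\times$. This settles odd $p$. For $p=2$ it remains to see that $E_{\mf p}\ne\mca U_{\mf p}$. The limit $E'\subseteq\mca U$ of all global units lies in the exact sequence $0\to E\to E'\to\Lambda/2\to X$ given by signatures. Since $X_{\mf p}=0$, we have $E_{\mf p}\neq E'_{\mf p}$.
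\end{proof}

For $J\subseteq\{1,\dots,h\}$ put
\[
\epsilon_J:=\alpha^{-|J|}\,\eta\wedge\bigwedge_{l\in J}y_l .
\]
For $a=(a_{jl})\in(\Lambda^h)^i$ we use the syzygy $U\oplus\Lambda^i$, with $e_1,\dots,e_i$ the basis of $\Lambda^i$, and put
\[
\xi_0:=\eta,\qquad\xi_j:=\alpha e_j+\sum_la_{jl}y_l,\qquad\epsilon(a):=\alpha^{-i}\xi_0\wedge\dots\wedge\xi_i .
\]
Extend $v$ to $v_a\colon P\oplus\Lambda^i\to\Lambda^h$ by $e_j\mapsto-a_j$.

\begin{cor}\label{content}
We have $\ct(\epsilon(a))=\Fitt_0(X/a)$ and $\ct(\epsilon_J)=\Fitt_0(X/J)$.
\end{cor}

\begin{proof}
The $\xi_j$ are a basis of the kernel of $v_a$ on $Q(U\oplus\Lambda^i)$, and $v_a(y_l/\alpha)=\mathbf e_l$. Hence $\det(\epsilon(a)\wedge u_1\wedge\dots\wedge u_h)=\pm\lambda_0\det(v_a(u_1),\dots,v_a(u_h))$ for $u_k\in U\oplus\Lambda^i$. These elements generate $\Fitt_0(X/a)$. For $\epsilon_J$ use the coordinates of $v$ outside $J$ in place of $v_a$.
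\end{proof}

\section{Weighted cyclotomic ideals}\label{ideals}

\subsection{}
Let $\mca J_m$ be the free $\Z_p$-module on those primes of $F_m$ outside $S$ which split completely over $\Q$. It is free over $R_m$, and it maps onto $\mf X_m$ even after finitely many primes are removed. Put
\[
\mca F_m:=\{x\in F_{m,+}^\times\otimes\Z_p\mid\dv x\in\mca J_m\}.
\]
This submodule is saturated, so $\mca F_m/M$ injects into $F^\times_{m,+}/M$.

For a prime $q\equiv1\pmod{2M}$ let $\Q(q)$ be the subfield of $\Q(\mu_q)$ of degree $M$. It is real.

\begin{dfn}
A \emph{well-ordered sequence} $\mathbf q$ of level $m$ and length $i$ consists of primes $\mf q_1,\dots,\mf q_i$ of $F_m$, lying over $q_1,\dots,q_i\notin S$, and generators $\sigma_j$ of $\Gal(\Q(q_j)/\Q)$, such that each $q_j$ splits completely in $F_m(\mu_{2Mq_1\cdots q_{j-1}})$.
\end{dfn}

Put $n:=q_1\cdots q_i$ and $n_J:=\prod_{j\in J}q_j$. Let $F_m(n)$ be the composite of $F_m$ and the $\Q(q_j)$, and $H:=\Gal(F_m(n)/F_m)=\prod\langle\sigma_j\rangle$. Put
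\[
\eta_m(n):=\mathrm N_{\Q(\mu_{fn})/F_m(n)}(1-\zeta_{fn}),\qquad
\mathbf D_n:=\prod_{j=1}^i\sum_{k=0}^{M-1}k\sigma_j^k .
\]
The norm relations show in the usual way that the class of $\mathbf D_n\eta_m(n)$ in $F_m(n)_+^\times/M$ is fixed by $H$. The group $F_m(n)^\times_+$ is torsion-free. Its first cohomology under $H$ vanishes, by Hilbert's Theorem 90 and weak approximation. So the class comes from a unique element
\[
\kappa(n)\in F^\times_{m,+}/M,
\]
the \emph{Kolyvagin derivative}. Its valuations outside $n$ are divisible by $M$, and $\mca J_m$ generates $A_m$. Hence $\kappa(n)\in\mca F_m/M$.

Write the reciprocity map at $\mf q_j$ as $x\mapsto\prod_l\sigma_l^{\phi^1_{jl}(x)}\in H$. We define homomorphisms from $F_m^\times$ to $\bar R_m$ by
\[
\phi_{jl}(x):=\sum_{\tau\in G_m}\phi_{jl}^1(\tau x)\tau^{-1},\quad \phi_j:=\phi_{jj},\quad
[x]_j:=\sum_{\tau\in G_m}\mathrm{ord}_{\mf q_j}(\tau x)\tau^{-1}.
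\]
For $w=(w_1,\dots,w_i)\in\bar R_m^i$, \emph{Kurihara's element} (\cite{Ku}, \cite[Definition 5.5]{Oh}) and the associated homomorphisms are
\[
x(\mathbf q,w):=\sum_{J\subseteq\{1,\dots,i\}}\Big(\prod_{j\notin J}w_j\Big)\kappa(n_J),\qquad
\psi_j:=\phi_j-w_j[\,\cdot\,]_j .
\]

\subsection{}
Let $\Omega$ be any finitely generated $\Lambda$-module, and $g=(g_0,\dots,g_i)\colon\Omega\to\Lambda^{i+1}$ any homomorphism.

\begin{dfn}\label{typed}
A \emph{datum of precision $k$} for $g$ consists of a well-ordered sequence $\mathbf q$ of length $i$ and level $m\ge k$, an element $w\in\bar R_m^i$, and a $\Lambda$-homomorphism $\theta\colon\mca F_m\to\Omega/\mf b_k\Omega$, such that for $1\le j\le i$:
\begin{itemize}
\item[(a)] $g_j\theta(x)\equiv\psi_j(x)\pmod{\mf b_k}$ for all $x\in\mca F_m$ with divisor supported above $n$;
\item[(b)] $\mf q_j\in\dv(\Ker\theta)+2\mca J_m$.
\end{itemize}
Its \emph{value} is $g_0\theta(x(\mathbf q,w))\in\Lambda/\mf b_k$. Let $\mf C_k(g)$ be the ideal of $\Lambda$ generated by $\mf b_k$ and the lifts of all these values. These ideals decrease with $k$, and we put
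\[
\mf C(g):=\bigcap_k\mf C_k(g).
\]
\end{dfn}

\begin{rem}
Condition (b) is empty for odd $p$. If moreover $g$ is a projection onto a free summand, then every $\mathbf q$, every $w$ and every homomorphism $\mca F_m\to\Lambda/\mf b_k$ occurs. This is the analogue of the construction in \cite{Oh}. Other types restrict the auxiliary primes and allow larger weights.
\end{rem}

\section{Kurihara's elements for circular units}\label{kur}

Fix an odd prime $\ell_0\notin S$. The element $\delta:=1-\ell_0\Fr_{\ell_0}^{-1}$ is a non-zero-divisor of $\Lambda$. Let $\mathbf q$ be well-ordered of length $i$ and level $m$, with $M>\ell_0$. For $L=F_m$ or $F_m(n)$, let $\mca O(L)$ be the group of elements of $L$ which are units outside $S$ and $n$ and are congruent to $1$ modulo $\ell_0$. It is torsion-free.

Choose $x_j^0\in\Q\otimes\mca O(F_m)$ with divisor $\mf q_j$, and put
\[
\varepsilon:=\tfrac12\delta\eta_m(n),\qquad
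\varepsilon^*:=\tfrac12\delta\eta_m\wedge x_1^0\wedge\dots\wedge x_i^0 .
\]
These are the Rubin--Stark elements of $F_m(n)$ for the split set $\{\infty\}$ and of $F_m$ for the split set $\{\infty,q_1,\dots,q_i\}$; for the second see \cite[Proposition 3.6]{San}. The element $\varepsilon^*$ does not depend on the $x_j^0$, since the units of $F_m$ span a cyclic $\Q[G_m]$-module. For $f_1,\dots,f_i\in\Hom_{G_m}(\mca O(F_m),\Z[G_m])$, define $\varepsilon^*(f_1,\dots,f_i)\in\Q\otimes\mca O(F_m)$ by requiring
\[
f_0\big(\varepsilon^*(f_1,\dots,f_i)\big)=(f_0\wedge f_1\wedge\dots\wedge f_i)(\varepsilon^*)\quad\text{for all }f_0 .
\]
We use the following case of the Rubin--Stark conjecture and of the conjecture of Mazur--Rubin \cite{MR} and Sano \cite[Conjecture 3]{San}.

\begin{thm}[{\cite[Theorem 1.1, Corollary 1.2]{BKS}}]\label{mrs}
We have $\varepsilon\in\mca O(F_m(n))$, and every $\varepsilon^*(f_1,\dots,f_i)$ lies in $\mca O(F_m)$. If $f_{jl}$ lifts $\phi_{jl}$, then
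\[
\sum_{\sigma\in H}\sigma\varepsilon\otimes\sigma^{-1}
=\sum_{l_1,\dots,l_i}\varepsilon^*(f_{1l_1},\dots,f_{il_i})\otimes\prod_{j=1}^i(\sigma_{l_j}-1)
\]
in $\mca O(F_m(n))\otimes\Z[H]/I_H^{i+1}$, where $I_H$ is the augmentation ideal.
\end{thm}

\begin{prop}\label{det}
Let $x_0:=\eta_m$, and let $x_1,\dots,x_i\in\mca F_m$ satisfy $\dv x_j=\alpha\mf q_j$. For every $\Lambda$-homomorphism $\psi_0$ from $\mca F_m$ to an $\bar R_m$-algebra, we have
\[
\delta^{i+1}\alpha^i\,\psi_0\big(x(\mathbf q,w)\big)=(-1)^i\delta^{i+1}\det\big(\psi_j(x_l)\big)_{0\le j,l\le i}.
\]
\end{prop}

\begin{proof}
The case $i=0$ is trivial. Let $i\ge1$ and first let $w=0$. Map $\Z[H]$ to $(\Z/M)[T_1,\dots,T_i]/(T_1^2,\dots,T_i^2)$ by $\sigma_j\mapsto1+T_j$, and take the coefficient of $T_1\cdots T_i$ in Theorem \ref{mrs}. For $l<j$ the prime $q_j$ splits in $\Q(q_l)$, so $\phi_{jl}=0$. Only the identity permutation contributes, and
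\[
(-1)^i\mathbf D_n\varepsilon\equiv\varepsilon^*(f_{11},\dots,f_{ii})\pmod{M\mca O(F_m(n))}.
\]
Squares are totally positive. So doubling gives $(-1)^i\delta\kappa(n)=2\varepsilon^*(f_{11},\dots,f_{ii})$ in $F^\times_{m,+}/M$. The elements $\delta x_l$ lie in $\mca O(F_m)\otimes\Z_p$, and $2(\alpha\delta)^i\varepsilon^*=\delta x_0\wedge\dots\wedge\delta x_i$. Hence $(-1)^i\delta^{i+1}\alpha^i\kappa(n)$ is the formal determinant with first row $(\delta x_l)_l$ and further rows $(\delta\phi_j(x_l))_l$. This identity holds in $\mca F_m/M$, and we apply $\psi_0$ to it.

In general $\psi_j(x_l)=\phi_j(x_l)$ for $l\ne j$, and $\psi_j(x_j)=\phi_j(x_j)-\alpha w_j$ for $j\geq 1$. So
\[
(-1)^i\det(\psi_j(x_l))=\sum_J\Big(\prod_{j\notin J}\alpha w_j\Big)(-1)^{|J|}d_J ,
\]
where $d_J$ is the determinant for the subsequence indexed by $J$ and $w=0$. Now apply the first case to each $J$.
\end{proof}

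\section{The Chebotarev density theorem}\label{cheb}

The next proposition is a variant of \cite[Proposition 6.1]{Oh} which is valid for all $p$ and all components of $\Lambda$.

\begin{prop}\label{choose}
Let $\mf q_1,\dots,\mf q_{j-1}$ be well-ordered of level $m$, and $n':=q_1\cdots q_{j-1}$. Let $V\subseteq\mca F_m$ be a finitely generated submodule, and $f\in8\Hom_\Lambda(\mca F_m,\bar R_m)$. Let $\mf d\in\mca J_m$ be prime to $n'$, with trivial Artin symbol in $F_m(n')/F_m$. Then for infinitely many $q_j$ the sequence has a well-ordered extension by $(\mf q_j,\sigma_j)$ such that:
\begin{enumerate}
\item $\phi_j=f$ on $V$;
\item $\mf q_j-2\mf d=\dv z$ for some $z\in\mca F_m$ with $\phi_l(z)=0$ for all $l<j$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F:=F_m$ and $F':=F(\mu_{2Mn'})$, and let $\iota$ be complex conjugation. Consider the group of ideals of $F$ prime to $n'$, modulo those generated by totally positive $M$-th power residues modulo $n'$. Let $L/F$ be the class field of its $p$-part. Then (2) holds if $\mf q_j$ and $2\mf d$ have the same Artin symbol in $L/F$.

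The inertia groups above $n'$ in $L/F$ are killed by $M$. So $L\cap F'$ is a $p$-extension of $F$ inside $F(n')(\mu_{2M})$. It therefore lies in $F(n')$ if $p$ is odd, and in $F(n')(\sqrt{-1})$ if $p=2$. Let $\tau$ be the Artin symbol of $\mf d$ in $L/F$. Since $F(n')$ is real, one of $\tau$ and $\iota\tau$ is trivial on $L\cap F'$. It extends to some $\tau_1\in\Gal(LF'/F')$, and $\tau_1^2=\tau^2$ on $L$.

The kernel of $F_+^\times/M\to F^\times/M$ is killed by $2$. So is $H^1(F'/F,\mu_M)$, because $\iota$ is central and acts by $-1$. Write $f=8f'$. Then $4f'$ factors through the image of $\mca F_m$ in $F'^\times/M$. Put $L':=F'(V^{1/M})$, and let a superscript $1$ denote the coefficient of the identity of $G_m$. Kummer theory gives $\tau_2\in\Gal(L'/F')$ which multiplies $x^{1/M}$ by $\zeta_M^{4f'^1(x)}$ for all $x\in V$.

Conjugation by $\iota$ is trivial on $\Gal(LF'/F')$ and is inversion on $\Gal(L'/F')$. Lift $\tau_1$ and $\tau_2$ to the abelian group $\Gal(LL'/F')$. Then $\tau_1^{1+\iota}\tau_2^{1-\iota}$ restricts to $\tau^2$ on $L$ and to $\tau_2^2$ on $L'$. It is the Frobenius of infinitely many primes $\mf Q$ of $F'$ of degree one. Discard finitely many of them, and let $\mf q_j$ lie below one of the others. The extended sequence is well-ordered and (2) holds. Moreover $x^{(q_j-1)/M}\equiv\zeta_M^{f^1(x)}\pmod{\mf Q}$ for $x\in V$. The power residue symbol and the reciprocity map identify $\mathbb F_{q_j}^\times/M$ with $\mu_M$ and with $\Gal(\Q(q_j)/\Q)$. Take $\sigma_j$ corresponding to $\zeta_M$. Then $\phi^1_{jj}=f^1$ on $V$, and (1) follows.
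\end{proof}

\section{The Euler system argument}\label{euler}

\subsection{}
For each $m\ge m_0$ choose $\mf d_1,\dots,\mf d_h\in\mca J_m$ which are part of an $R_m$-basis and whose Artin symbols in $\mf X_m$ are $b_1,\dots,b_h$. To do so, take $h$ primes with distinct residue characteristics and add suitable divisors prime to these characteristics. By \eqref{cft}, the map $\mathbf e_l\mapsto\mf d_l$ induces an injection
\[
\rho\colon\widetilde U_m\to F^\times_{m,+}\otimes\Z_p,\qquad
\rho(U_m)=\Big\{x\in\mca F_m\ \Big|\ \dv x\in\sum_lR_m\mf d_l\Big\}.
\]
The $\mf d_l$ generate $A_m$, so $\mca F_m/\rho(U_m)\simeq\mca J_m/\sum R_m\mf d_l$ is free. Thus $\rho(U_m)$ is a direct summand of $\mca F_m$. We also write $\rho$ for the composite $U\to\mca F_m$. Then $\rho(\eta)=\eta_m$ and $\dv\rho(y_l)=\alpha\mf d_l$.

In the next two propositions $g\colon\Omega\to\Lambda^{i+1}$ is arbitrary, as in Definition \ref{typed}.

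\begin{prop}\label{upper}
The ideal $\mf C(g)$ is generated by elements of the form $2^i(\wedge g)(\Theta\epsilon(a))$, with $a\in(\Lambda^h)^i$ and $\Theta\in\Hom_\Lambda(U\oplus\Lambda^i,\Omega)$.
\end{prop}

\begin{proof}
Take a datum of large precision $k$, and let $c_k\in\Lambda$ lift its value. By (b) we have $\mf q_j=\dv z_j+2\mf e_j$ with $\theta(z_j)=0$ and $\mf e_j\in\mca J_m$. Write $\mf e_j=\sum_la_{jl}\mf d_l+\dv z_j'$ with $a_{jl}\in\Lambda$ and $z'_j\in\mca F_m$. Extend $\rho$ to $U\oplus\Lambda^i$ by $e_j\mapsto z_j'$. Then $x_j:=\alpha z_j+2\rho(\xi_j)$ has divisor $\alpha\mf q_j$, and $\theta(x_j)=2\theta\rho(\xi_j)$. Proposition \ref{det} with $\psi_0=g_0\theta$, together with (a), gives
\[
\delta^{i+1}\alpha^ic_k\equiv(-2)^i\delta^{i+1}\det\big(g_j\theta\rho(\xi_l)\big)_{0\le j,l\le i}\pmod{\mf b_k}.
\]
Now take a sequence of data with $k\to\infty$ and $c_k\to c$. Each set $\Hom_\Lambda(U\oplus\Lambda^i,\Omega/\mf b_k\Omega)$ is finite. So along a subsequence the matrices $a$ converge and the maps $\theta\rho$ converge to some $\Theta\colon U\oplus\Lambda^i\to\Omega$. In the limit we may cancel $\delta$, and we obtain $c=(-2)^i(\wedge g)(\Theta\epsilon(a))$. Apply Lemma \ref{limit}.
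\end{proof}

\begin{prop}\label{lower}
Let $\Theta\colon U\to\Omega$ be a homomorphism such that each $g_j\Theta$ with $1\le j\le i$ is the restriction of some $\tilde g_j\in8I_\G P^*$. Then $2^i(\wedge g)(\Theta\epsilon_J)\in\mf C(g)$ whenever $|J|=i$.
\end{prop}

\begin{proof}
We may assume $J=\{1,\dots,i\}$. Fix $k$. For a finite $\Lambda$-module $B$, Pontryagin duality gives $\Hom_\Lambda(U,B)=\varinjlim_m\Hom_\Lambda(U_m,B)$. So for large $m$ the reduction of $\Theta$ comes from a map $\Theta_m\colon U_m\to\Omega/\mf b_k\Omega$. Each $\tilde g_j$ induces a map $U_m\to R_m$, because $U_m\subseteq P/\omega_m$. After enlarging $m$, this map is congruent to $g_j\Theta_m$ modulo $\mf b_k$.

We choose $\mf q_j$ and $z_j\in\mca F_m$ for $j=1,\dots,i$ in turn, with $q_j$ prime to all $\mf d_l$ and $\dv z_j=\mf q_j-2\mf d_j$. At step $j$, the module $\rho(U_m)\oplus\bigoplus_{l<j}R_mz_l$ is a direct summand of $\mca F_m$, for the same reason as $\rho(U_m)$. So there is $f\in8I_\G\Hom_\Lambda(\mca F_m,\bar R_m)$ with $f\rho=\tilde g_j$ on $U_m$ and $f(z_l)=0$ for $l<j$. It vanishes on rational numbers, since $I_\G$ kills them. Let $V$ be generated by this direct summand and the rational primes below the supports of $\mf d_1,\dots,\mf d_h$. We apply Proposition \ref{choose} to $V$, $f$ and $\mf d_j$. Its hypothesis holds, because at each earlier step $\phi_l$ was made to vanish on these rational primes, which therefore split in $\Q(q_l)$.

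We now have $\phi_j(z_l)=0$ for all $l\neq j$. Put $w_j:=\phi_j(z_j)$. Then $\psi_j(z_l)=0$ for all $j$ and $l$, and $\psi_j\rho=\tilde g_j$ on $U_m$. Define $\theta$ to be $\Theta_m\rho^{-1}$ on $\rho(U_m)$, and zero on the $z_l$ and on a complement of $\rho(U_m)\oplus\bigoplus R_mz_l$. The last module contains all elements with divisor supported above $n$. So (a) and (b) hold.

Let $c_k$ lift the value of this datum, and put $y_0:=\eta$. Proposition \ref{det} with $x_j=\alpha z_j+2\rho(y_j)$ gives
\[
\delta^{i+1}\alpha^ic_k\equiv(-2)^i\delta^{i+1}\det\big(g_j\Theta(y_l)\big)_{0\le j,l\le i}\pmod{\mf b_k}.
\]
Any limit point of the $c_k$ is therefore $(-2)^i(\wedge g)(\Theta\epsilon_J)$, and it lies in $\mf C(g)$.
\end{proof}

\subsection{}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be a type of degree $i$. Proposition \ref{upper}, \eqref{wt}, Lemma \ref{key}, Corollary \ref{content} and \eqref{F1} give
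\[
2^{-i}\mf w(g)\mf C(g)\subseteq\sum_{a,\Theta}\ct_\Omega(\Theta\epsilon(a))\subseteq\sum_a\Fitt_0(X/a)\subseteq\Fitt_i(X).
\]

For the converse, fix a syzygy $\Omega_0\subseteq P_0$ of rank $r_0$ and a finite set of generators of $\Omega_0$. Let $\Xi$ be a subset of these generators with $0\le r_0-|\Xi|\le i+1$. Since $Q$ is a product of fields, there is a map $g^\Xi\colon\Omega_0\to\Lambda^{r_0-|\Xi|}$ which kills $\Xi$ and has torsion cokernel. After multiplying it by a non-zero-divisor, we may assume that its coordinates come from $8(\gamma-1)P_0^*$. With $s:=i+1-r_0+|\Xi|$ we obtain the type
\begin{equation}\label{types}
g^\Xi\oplus8(\gamma-1)\colon\ \Omega_0\oplus\Lambda^s\to\Lambda^{i+1}.
\end{equation}
We show that these finitely many types suffice.

Adding a generator $b_l=0$ adds a free summand to $U$ and $P$. By Schanuel's lemma we may therefore assume that $h\ge i$ and that $U\subseteq P$ is $\Omega_0\oplus\Lambda^{s'}\subseteq P_0\oplus\Lambda^{s'}$. By \eqref{F1} and Corollary \ref{content}, $\Fitt_i(X)$ is generated by the elements
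\[
c=\det\nolimits_U\big(\epsilon_J\wedge\textstyle\bigwedge\Xi\wedge\bigwedge B\big),\qquad |J|=i,\quad|\Xi|+|B|=h-i,
\]
where $\Xi$ is as above and $B$ is a subset of the basis of $\Lambda^{s'}$. Let $\Theta\colon U\to\Omega:=\Omega_0\oplus\Lambda^s$ be the projection killing $B$, and let $g$ be the type \eqref{types}. Up to a unit, $c$ is $\det_\Omega(\Theta\epsilon_J\wedge\bigwedge\Xi)$. By \eqref{wt} and Proposition \ref{lower},
\[
c\in\mf w(g)\cdot(\wedge g)(\Theta\epsilon_J)\subseteq2^{-i}\mf w(g)\mf C(g).
\]
The assertion on $X_\chi$ follows by base change.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
We work over $\Lambda_0$. For $\ell\notin S_0$ the projection $W_\ell\to\Lambda_0$ is an isomorphism. For $\ell\in S_0$ the generators $(\tau_\ell-1,0)$ and $(\Fr_\ell-1,1)$ of $W_\ell$ have the module of relations
\[
\{(a,b)\in\Lambda_0^2\mid a(\tau_\ell-1)+b(\Fr_\ell-1)=0,\ b\in(\tau_\ell-1)\}.
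\]
For $\ell\ne p$, the coordinate $a$ maps it isomorphically onto $\mf a_\ell$, because $\Lambda_0/(\Fr_\ell-1)$ is free over $\Z_p[\langle\tau_\ell\rangle]$. For $\ell=p$, the coordinate $b$ maps it isomorphically onto $\mf a_p$. Since $\chi_0\ne1$, the map $\bigoplus W_\ell\to\Lambda_0$ is onto. So $\Omega_0:=\bigoplus_{\ell\in S_0}\mf a_\ell$ is a syzygy of $W$, and its coordinates extend to the ambient free module. Computing one determinant of size two for each $\ell$, we see that $\det_{\Omega_0}$ is $\prod_\ell\beta_\ell^{-1}$ times the determinant in these coordinates.

Let $\Theta$ take values in the source of $g_\Sigma$, which is a summand of the syzygy $\Omega_0\oplus\Lambda_0^{i+1-|\Sigma|}$. Then
\[
\ct(\Theta z)=\prod_{\ell\in S_0}\beta_\ell^{-1}\prod_{\ell\notin\Sigma}\mf a_\ell\cdot(\wedge g_\Sigma)(\Theta z).
\]
So Proposition \ref{upper} and Lemma \ref{key} give ``$\supseteq$'' as before. For ``$\subseteq$'' we may assume that $U=\Omega_0\oplus\Lambda_0^{s'}$, a sum of modules of rank one. Then $\ct(\epsilon_J)$ is the sum of the $\ct(\Theta\epsilon_J)$, where $\Theta$ runs over the projections onto $i+1$ of the summands. Proposition \ref{lower} applies to these, since $8I_\G\Lambda_0=\Lambda_0$.
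\end{proof}

For $p=2$ the limit of the ordinary class groups is $X/\Lambda\iota$, where $\iota\in\mf X$ is complex conjugation.

\begin{cor}\label{wide}
Let $p=2$. In the definition of $\mf D_{i+1}$, use only the data for which $\mf q_1\in\dv(\Ker\theta)+2\mf e$ for some $\mf e\in\mca J_m$ in the narrow class given by $\iota$. The resulting ideal is $\Fitt_{\Lambda,i}(X/\Lambda\iota)$.
\end{cor}

\begin{proof}
Take $b_1=\iota$. For such data we can take $a_1=\mathbf e_1$ in Proposition \ref{upper}. The data constructed in Proposition \ref{lower} are of this kind when $1\in J$. Now repeat the proof of Theorem \ref{main}, applying \eqref{F1} to $X/\Lambda\iota$.
\end{proof}

\section{The higher cyclotomic ideals of Ohshita}\label{ohshita}

\subsection{}
From now on we are in Ohshita's setting. For $d\mid\mf f$, let $\kappa^d(n)\in F_m^\times/M$ be the Kolyvagin derivative of the norm of $1-\zeta_{Mdn}$ from $\Q(\mu_{Mdn})$ to $\Q(\mu_{Mdn})\cap F_m(n)$. It is fixed by $\Delta^d$, and the distribution relations give
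\begin{equation}\label{dist}
\sum_{\tau\in\Delta^d}\tau\kappa(n)=\pi_d\,\kappa^d(n),\qquad
\pi_d:=\prod_{\ell\in S,\ \ell\nmid pd}(1-\Fr_\ell^{-1}).
\end{equation}
Let $n$ run over the well-ordered products of at most $i$ primes of level $m$, and $f$ over $\Hom_\Lambda(F_m^\times/M,\Lambda_\chi/\mf b_m)$. The elements $f(\kappa^d(n))$ for $d>1$, together with $I_\G f(\kappa^1(n))$, generate the ideal $\mf C_{i,m,m+1,\chi}$ of \cite[Definition 4.11]{Oh}. (His derivatives, taken from $F_m(\mu_n)$, agree with ours up to Galois conjugation.) These ideals form a projective system, with limit $\mf C_{i,\chi}$ \cite[Corollary 4.14, Definition 4.15]{Oh}.

The homomorphisms $f$ are defined on all of $F_m^\times$, and their precision equals their level. The next lemma shows what this forces.

\begin{lem}\label{extend}
Let $m\ge k\ge m_0$ with $p^{m-k}\geq|\Delta_p|$, and put $B:=\Lambda_\chi/\mf b_m$. For every $f\in\Hom_\Lambda(\widetilde U_m,B)$, the reduction of $f$ modulo $\omega_k$ extends to $P/\omega_m$.
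\end{lem}

\begin{proof}
We have exact sequences $0\to\widetilde U_m\to P/\omega_m\to P'/\omega_m\to Z\to0$, and likewise for $k$. Multiplication by $\nu:=\omega_m/\omega_k$ maps the sequence for $k$ to that for $m$, and acts by $p^{m-k}$ on $Z$. It also identifies $B/\omega_k$ with the part of $B$ killed by $\omega_k$. So there is $f_k\colon\widetilde U_k\to B/\omega_k$ with $\nu f_k=f\nu$, and the reduction of $f$ is the composite of $\widetilde U_m\to\widetilde U_k$ and $f_k$. It suffices to extend $f_k$ to $P/\omega_k$.

Taking the coefficient of the identity of $\Gamma$ identifies $\Lambda$-linear maps to $B$ or $B/\omega_k$, on modules of the corresponding level, with $\Delta$-linear maps to $\Z_p[\chi]/M$. If $f$ corresponds to $f^1$, then $f_k$ corresponds to $f^1\nu$. The obstruction to extending $f^1\nu$ lies in $\Ext^2_{\Z_p[\Delta]}(Z,\Z_p[\chi]/M)$, and it is $p^{m-k}$ times the obstruction for $f^1$. This group is killed by $|\Delta_p|$, as $Z$ is free over $\Z_p$.
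\end{proof}

Let $\mca H$ be the cokernel of $(v,\partial)\colon P\to\Lambda^h\oplus P'$. By Proposition \ref{syz}, the cokernel of $v$ on the kernel of $\partial\colon P\to P'$ is $\varprojlim\Coker(\mca K_m\to\mf X_m)$. This is $\Xsp$, because the primes above $S\setminus\{p\}$ are inert in $F_\infty/F_{m_0}$. So we have an exact sequence
\begin{equation}\label{H}
0\to\Xsp\to\mca H\to Z\to0 .
\end{equation}
Following the relative Fitting ideals of \cite{BKS}, we put
\[
\mf R_i:=\sum_{|J|\le i}\Fitt_{\Lambda,0}(\mca H/J)\Lambda_\chi,\qquad
\mf u:=\sum_{d\in\mca D}|\Delta^d|\pi_d^{-1}\Lambda_\chi .
\]

\begin{prop}\label{exact}
We have $\mf C_{i,\chi}=\mf u\,\mf R_i$ for all $i\geq0$.
\end{prop}

\begin{proof}
Let $\mf C_i'\subseteq\Lambda_\chi$ be generated by the limits, as $m\to\infty$, of values $f(\kappa(n))$ with $f$ and $n$ as above. If $d\notin\mca D$, every limit of values $f(\kappa^d(n))$ is killed by some $\chi(\tau)-1\neq0$, and so vanishes. If $1\in\mca D$, then $\chi$ is non-trivial of order prime to $p$, so $I_\G\Lambda_\chi=\Lambda_\chi$. Lemma \ref{limit} and \eqref{dist} therefore give $\mf C_{i,\chi}=\mf u\,\mf C_i'$. We prove $\mf C_i'=\mf R_i$.

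Let $g\colon P\oplus\Lambda^i\to\Lambda^{i+1}$ be any homomorphism. Evaluate the square matrix $(g,v_a,\partial)$ on the $\xi_j$, the $y_l$ and $\mathbf t$. By Proposition \ref{imc}, its determinant is a unit times $(\wedge g)(\epsilon(a))$. Hence, as $g$ varies, the $(\wedge g)(\epsilon(a))$ generate $\Fitt_0(\mca H/a)$. By multilinearity in the columns $a_j$, this ideal maps into $\mf R_i$. In the same way the $(\wedge g)(\epsilon_J)$, for $g\colon P\to\Lambda^{|J|+1}$, generate $\Fitt_0(\mca H/J)$.

Let $c$ be a limit of values $f(\kappa(n))$. We may assume that all these $n$ have the same number $i'\le i$ of prime factors. Repeat the proof of Proposition \ref{upper} with $w=0$, $z_j=0$ and $\mf e_j=\mf q_j/2$. By Lemma \ref{extend}, the maps $f\rho$ and $\phi_j\rho$, taken with values in $\Lambda_\chi/\mf b_k$, extend to $P\oplus\Lambda^{i'}$, where $p^{m-k}=|\Delta_p|$. Lift the extensions to $\Lambda$ and pass to a convergent subsequence. Then $c$ is the image of $(-2)^{i'}(\wedge g)(\epsilon(a))$ for some $a$ and some $g$ defined on $P\oplus\Lambda^{i'}$. So $\mf C'_i\subseteq\mf R_i$.

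We prove the converse by induction on $i$, with $\mf R_{-1}=0$. It suffices to treat $(\wedge g)(\epsilon_J)$ for $J=\{1,\dots,i\}$ and $g_0,\dots,g_i\in P^*$. At each large level $m$, Proposition \ref{choose} gives a well-ordered sequence with $\phi_j\rho=g_j$ on $U_m$ and $\mf q_j-2\mf d_j=\dv z_j$. Here we apply it to a divisor in the class of $\mf d_j$ with trivial Artin symbol in $F_m(n')$. Such a divisor exists because $F_m(n')$ and the Hilbert class field are linearly disjoint over $F_m$. The ring $\bar R_m$ is self-injective, and $\rho(U_m)/M$ injects into $F_m^\times/M$. So there is $f\colon F_m^\times/M\to\bar R_m$ with $f\rho=g_0$.

Apply Proposition \ref{det} with $w=0$ and $x_l=\alpha z_l+2\rho(y_l)$, and pass to a subsequence along which $f(z_l)$ and $\phi_j(z_l)$ converge, say to $s_{0l}$ and $s_{jl}$. We find that $\mf C_i'$ contains the image of
\[
\alpha^{-i}\det\Big(g_j(\eta)\ \Big|\ 2g_j(y_l)+\alpha s_{jl}\Big)_{0\le j\le i,\ 1\le l\le i}.
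\]
This is $2^i(\wedge g)(\epsilon_J)$ plus a $\Lambda$-linear combination of elements $(\wedge g')(\epsilon_{J'})$, with $J'\subsetneq J$ and $g'$ a subfamily of $g$. The images of the latter lie in $\mf R_{i-1}$, which is contained in $\mf C'_i$ by induction.
\end{proof}

\subsection{}
It remains to compute the local factors.

\begin{proof}[Proof of Theorem \ref{second}]
Let $d\in\mca D$. The group $\Delta^d$ is a quotient of $\Gal(\Q(\mu_{\mf f})/\Q(\mu_d))$, so it is generated by its intersections with the $I_\ell$. Hence $H_1(\Delta^d,\bigoplus\Z_p[\G/D_\ell])$ maps onto $H_1(\Delta^d,\Z_p)$, and the module of $\Delta^d$-coinvariants of $Z$ is the module $Z$ attached to $F_\infty^d$ and $S$. It contains $Z^d$, and the quotient has a square presentation with determinant $\pi_d$. By \eqref{F2}, $\Fitt_0(Z_\chi)=\pi_d\Fitt_0(Z^d_\chi)$. Therefore $\mf u\Fitt_0(Z_\chi)=\mf L_\chi$.

By \eqref{F1}, \eqref{F2} and \eqref{H},
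\begin{equation}\label{sandwich}
\Fitt_i(\Xsp_\chi)\Fitt_0(Z_\chi)\subseteq\mf R_i\subseteq\Fitt_0(Z_\chi).
\end{equation}
Multiplying by $\mf u$ gives (1).

At every prime of height one $Z$ has a square presentation, so the first inclusion of \eqref{sandwich} is an equality there. The kernel of $X\to\Xsp$ lies in $X^\Gamma$, which is finite by Leopoldt's conjecture. Hence $\mf C_{i,\chi}\sim\mf L_\chi\Fitt_i(X_\chi)$. At the prime above $p$, the term $d=\mf f$ shows that $\mf L_\chi$ is trivial. At the other primes of height one, $Z^d_\chi$ agrees with $\bigoplus_{\ell\mid pd}\Z_p[\G/D_\ell]_\chi$. There the summand for $\ell=p$ is $\Lambda_\chi/(\gamma-1)$ if $\chi(p)=1$, and zero otherwise. The other summands vanish when $d$ is the prime-to-$p$ part of the conductor of $\chi$. This proves (2).

Let $\Lambda_0$ be the direct factor of $\Lambda$ attached to $\chi_0$. Assume $(*)$ or the hypotheses of (4). Then $\chi_0\neq1$, and $Z\otimes\Lambda_0=\bigoplus_{\ell\in S_0}\Lambda_0/(\beta_\ell)$ has a square presentation. So $\mf C_{i,\chi}=\mf L_\chi\Fitt_i(\Xsp_\chi)$. Let $d$ be the largest divisor of $\mf f$ prime to the primes of $S_0$. Then $\Delta^d$ is generated by the $I_\ell$ with $\ell\in S_0\setminus\{p\}$, so it has order prime to $p$ and $d\in\mca D$. Under $(*)$ we get $Z^d_\chi=0$, $\mf L_\chi=\Lambda_\chi$ and $\Xsp_\chi=X_\chi$. In case (4) we get $Z^d_\chi=\Lambda_\chi/(\gamma-1)$, which is a summand of $Z^{d'}_\chi$ for every $d'\in\mca D$, so $\mf L_\chi=(\gamma-1)$. This proves (4) and one half of (3).

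Finally suppose that $\mf C_{i,\chi}=\Fitt_i(X_\chi)$ for all $i$. For large $i$, (1) gives $\mf L_\chi=\Lambda_\chi$. Since $\Lambda_\chi$ is local, some $d\in\mca D$ has $p\nmid|\Delta^d|$ and $Z^d_\chi=0$. By Nakayama's lemma $Z^d\otimes\Lambda_0=0$. If $\chi_0$ were trivial, we would have $d>1$, and $Z^d$ would map onto $\Z_p$, a contradiction. So $\chi_0\ne1$, and the vanishing means that $\chi_0(D_\ell)\neq1$ for all $\ell\mid pd$. For the other primes, $I_\ell\subseteq\Delta^d$ has order prime to $p$. Thus $(*)$ holds.
\end{proof}

\end{document}
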